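\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Span}{span}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\O{\mathcal{O}}
\def\Si{\Sigma}
\def\s{\sigma}
\def\a{\alpha}
\def\l{\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Prime factors of complete toric varieties]{Prime factors and a Batyrev type classification\\ of arbitrary complete toric varieties}
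\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every complete toric variety is a finite quotient of a tower of toric bundles with essentially unique prime fibres, and no non-toric tower does better. This extends the Batyrev type classification of Rossi and Terracini without projectivity, $\Q$--factoriality or conditions on the weight matrix.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Batyrev \cite{Bat} showed how to read the projective bundle structures of a smooth complete toric variety from its primitive collections. Rossi and Terracini \cite{RT} extended his results to $\Q$--factorial projective toric varieties. Here we treat all complete toric varieties over $\C$, and we allow the bundles and covers involved to be non-toric.

The \emph{rank} of a variety is the rank of its class group. Two toric varieties are \emph{isogenous} if one is the quotient of the other by a finite subgroup of the torus. A complete toric variety of positive dimension is \emph{prime} if every morphism onto a normal variety, with irreducible fibres of constant dimension, is constant or an isomorphism. A \emph{bundle of rank $k$} is a Zariski locally trivial morphism of normal complete varieties whose fibre has finitely generated class group of rank $k$. Thus a projective bundle has rank one in this sense.

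\begin{theorem}\label{thm:intro}
Let $X=X(\Si)$ be a complete toric variety of dimension $n\ge1$. Below, $G$ denotes a finite subgroup of the torus.
\begin{enumerate}
\item[(A)] $X\cong Y/G$, where $Y=Y_0\to Y_1\to\dots\to Y_l=\mathrm{pt}$ is a tower of toric bundles with prime fibres $F_1,\dots,F_l$. The $F_j$ are unique up to order and isogeny. $X$ is projective, respectively $\Q$--factorial, if and only if all the $F_j$ are.
\item[(B)] The largest rank of an $F_j$ is the least $k$ such that $X$ is the image, under a finite morphism, of a tower of bundles of rank at most $k$. Neither the tower nor the morphism needs to be toric.
\item[(C)] The following are equivalent: $X\cong\P(\mathcal E)/G$ for a projective toric bundle $\P(\mathcal E)$; $X$ is a finite image of some projective bundle over some complete variety; $\Si$ has a linearly dependent primitive collection disjoint from all the others.
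\item[(D)] The following are equivalent: $X\cong Y/G$ for a generalized Bott manifold $Y$; $X$ is a finite image of some iterated projective bundle; the primitive collections of $\Si$ are pairwise disjoint, and there are numbers $w_i>0$, indexed by the rays, with $\mult(\s)=\prod_{i\notin\s(1)}w_i$ for every maximal cone $\s$.
\item[(E)] Let $1\le s\le n-2$. After extracting $s+1$ divisors over fixed points, $X$ becomes isomorphic in codimension one to $\P(\mathcal E)/G$, where $\P(\mathcal E)$ is a toric $\P^s$--bundle over a $\Q$--factorial projective base. For every such $n$ and $s$, both the number $s+1$ and the range of $s$ are optimal, already for smooth projective $X$.
\end{enumerate}
\end{theorem}

The five parts are proved in Theorem~\ref{thm:JH}, Corollary~\ref{cor:towers} and Theorems~\ref{thm:bundle}, \ref{thm:bott} and~\ref{thm:bir}. The last of these computes, for each $X$, the exact number of divisors that have to be extracted.

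The main theorem of \cite{RT} concerns a $\Q$--factorial projective $X$ and makes three assertions. Under certain conditions on the weight matrix, $X$ is isomorphic in codimension one to a finite abelian quotient of a toric cover of a weighted projective toric bundle. It is itself such a quotient exactly when its nef cone is \emph{maximally bordering}. It is a quotient of a tower of such covers and bundles exactly when its nef cone is \emph{recursively maximally bordering}. These are special cases of Theorems~\ref{thm:bir}, \ref{thm:bundle} and~\ref{thm:bott}; see Remark~\ref{rem:RT}. Besides dropping projectivity and $\Q$--factoriality, we replace the conditions on the weight matrix by an optimal number of blow-ups, and the alternating sequence of covers and weighted bundles by a single quotient of a smooth variety. Parts (A) and (B) apply whether or not the nef cone is bordering. Finally, \cite{RT} observes that Batyrev's theorem on fans with disjoint primitive collections fails for singular varieties; (D) gives the exact condition that replaces smoothness.

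Several ingredients have precedents. The fan of an extremal contraction of fibre type was described by Reid \cite{Reid}. Toric fibrations with irreducible fibres appear in the $\Q$--factorial projective case in \cite{CDR,Nob}, and toric bundles are studied in \cite{KhM}. Fujino and Sato \cite{FS} recently gave a numerical condition for an equidimensional toric morphism to be a $\P^d$--bundle, without assuming $\Q$--factoriality. The closest result to (B)--(D) is due to Bonavero, Casagrande and Druel \cite{BCD}: on a $\Q$--factorial projective toric variety, a covering quasi-unsplit family of rational curves is contracted by an extremal contraction. This essentially gives the rank one, $\Q$--factorial, projective case of our descent theorem (Theorem~\ref{thm:descent}), and our proof uses their idea of restricting to invariant subvarieties and applying Campana's quotient. The determinant argument in (D) adapts one from toric topology \cite{MP,CMS}; toric orbifolds with disjoint primitive collections also occur in \cite{Wie}. For $s=1$, the construction in (E) is the familiar blow-up of the source and the sink of a $\C^*$--action, as in \cite{ORSW}.

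Section~\ref{sec:prel} fixes notation and collects facts on bundles. Section~\ref{sec:prime} constructs the prime factors and proves the descent theorem. Section~\ref{sec:class} deduces the classification and ends with examples. We do not classify the prime varieties of rank greater than one.

\section{Preliminaries and notation}\label{sec:prel}

\subsection{List of notation}
Our reference for toric geometry is \cite{CLS}. Throughout, $X=X(\Si)$ is a complete normal toric variety of dimension $n$, with dual lattices $N$ and $M$.
\begin{itemize}
\item $I=\{1,\dots,n+r\}$ indexes the rays, so that $r=\rk X$. The ray $i$ has primitive generator $v_i$ and divisor $D_i$.
\item For $\s\in\Si$, the set $\s(1)\subseteq I$ consists of its rays, $O(\s)$ is its orbit and $V(\s)$ is the orbit closure. $\Si(n)$ is the set of maximal cones.
\item For $S\subseteq I$, the vectors $v_i$, $i\in S$, generate the cone $\langle S\rangle$ and span the subspace $L_S$. We put $\rk S=\dim L_S$.
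\item For a simplicial $\s\in\Si(n)$, $\mult(\s)=|\det(v_i)_{i\in\s(1)}|$.
\item A \emph{primitive collection} is a minimal subset of $I$ contained in no $\s(1)$.
\item A \emph{positive circuit} is a minimal linearly dependent set whose relation has positive coefficients.
\end{itemize}

\subsection{Isogenies and toric flips}
A sublattice $N'\subseteq N$ of finite index presents $X(\Si,N)$ as the quotient of $X(\Si,N')$ by a finite subgroup of the torus \cite[Prop.~3.3.7]{CLS}. This is a \emph{toric cover} in the sense of \cite{RT}. Rescaling a lattice does not change the variety. So two toric varieties are isogenous exactly when their fans correspond under a rational linear isomorphism, and then each is both a quotient and a toric cover of the other. A variety of rank one has $n+1$ rays forming a positive circuit, so it is isogenous to $\P^n$.

Two complete toric varieties with the same lattice and the same rays are called \emph{toric flips} of each other. They are isomorphic in codimension one.

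\subsection{Bundles and quasi-elementary fibrations}
Projective bundles always have fibres of positive dimension. A \emph{projective toric bundle} is the projectivization of a sum of line bundles on a complete toric variety, which may be a point. A \emph{generalized Bott manifold} is a tower of these over a point. A surjective morphism $Z\to X$ is \emph{equidimensional} if all its fibres have dimension $\dim Z-\dim X$. The next definition is adapted from \cite{Cas}.

\begin{definition}
Let $\pi:Z\to B$ be a surjective morphism of normal complete varieties with connected fibres. It is \emph{quasi-elementary} if every line bundle on $Z$ which is trivial on one reduced fibre has a positive power pulled back from $B$. We put $\rho(\pi)=\dim_\Q(\Pic Z/\pi^*\Pic B)_\Q$.
\end{definition}

By the contraction theorem, a Mori fibre space is quasi-elementary with $\rho(\pi)=1$. So is a toric extremal contraction of fibre type.

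\begin{lemma}\label{lm:bundle}
Let $\pi:Z\to B$ be a bundle of rank $k$.
\begin{enumerate}
\item $\pi$ is quasi-elementary and $\rho(\pi)\le k$.
\item Let $\nu:Z'\to Z$ be a small projective birational morphism, with $Z'$ normal. Then $\pi$ lifts to a bundle $\pi':Z'\to B'$ of rank $k$, where $B'\to B$ is birational. The fibres of $\pi'$ map onto those of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the fibre and let $\pi$ be trivial over $U\subseteq B$. Take a smooth completion $\bar U$ of $U_{\rm reg}$ and a projective resolution $\bar F$ of $F$. As $\Pic\bar F$ is finitely generated, $H^1(\bar F,\O)=0$, so $\Pic(\bar U\times\bar F)=\Pic\bar U\oplus\Pic\bar F$ \cite[Ex.~III.12.6]{Har}. Restricting and using the K\"unneth formula, every Weil divisor $H$ on $Z$ satisfies
\begin{equation}\label{eq:box}
\O_Z(H)|_{U\times F}\cong\O_U(H_U)\boxtimes\O_F(H_F)
\end{equation}
for some Weil divisors $H_U$ and $H_F$.

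(1) If $H$ is Cartier, so are $H_U$ and $H_F$. Hence triviality on the fibre is a locally constant condition on $B$. When it holds, $\pi_*\O(H)$ is a line bundle which pulls back to $\O(H)$. Thus $\Pic Z/\pi^*\Pic B$ embeds in $\Cl F$.

(2) Let $H'$ be a $\nu$--very ample divisor and $H=\nu_*H'$. Since $\nu$ is small, $\nu_*\O(H')=\O_Z(H)$, so $Z'$ is the blow-up of this rank one sheaf. By \eqref{eq:box}, its Rees algebra over $U\times F$ is a Segre product. So the part of $Z'$ over $U$ is $U'\times F'$, where $U'$ and $F'$ are the blow-ups of $\O(H_U)$ and $\O(H_F)$. They are normal and small over $U$ and $F$, because $Z'$ is normal and small over $Z$. In particular $\Cl F'\cong\Cl F$.

The divisor $H-\pi^*H_U$ is Cartier on $U\times F_{\rm reg}$, which is the locus over $U$ where $\pi$ is smooth. For two open sets $U_1,U_2$, faithful flatness then shows that $H_{U_1}-H_{U_2}$ is Cartier on $U_1\cap U_2$. So the $U'$ glue to a variety $B'$, proper over $B$. The projections $U'\times F'\to U'$ agree on a dense open set, and they glue to $\pi'$.
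\end{proof}

We will use the following theorem of Campana \cite{Cam}, in the form given in \cite[Thm.~IV.4.16]{Kol}.

\begin{theorem}\label{thm:campana}
Let $V$ be a normal complete variety. Let $w:\mathcal U\to\mathcal T$ and $u:\mathcal U\to V$ be morphisms of complete reduced schemes, with $u$ surjective and $w$ having connected fibres. Call two points of $V$ equivalent if they are joined by a chain of sets $u(w^{-1}(t))$. Then there are a dense open set $V^0\subseteq V$ and a proper surjective morphism $V^0\to R$ whose fibres are equivalence classes.
\end{theorem}

\section{The prime factors of a complete toric variety}\label{sec:prime}

\subsection{Splitting sets and primitive collections}
For $S\subseteq I$ and $\s\in\Si(n)$ put
\[
g_\s(S)=\rk S+\rk(\s(1)\setminus S).
\]
Since $\s(1)$ spans $N_\R$, we always have $g_\s(S)\ge n$.

\begin{definition}
The set $S$ is \emph{splitting} if $g_\s(S)=n$ for every $\s\in\Si(n)$.
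\end{definition}

The sets $\emptyset$ and $I$ are splitting, and the notion is invariant under isogeny. Let $\Si_S$ be the set of cones with all rays in $S$, and $\Si^S$ the set of cones with no ray in $S$.

\begin{proposition}\label{prop:split}
Let $S$ be splitting and let $p:N_\R\to N_\R/L_S$ be the projection.
\begin{enumerate}
\item $\Si_S$ is a complete fan in $L_S$, and $\Si=\{\a+\tau\mid\a\in\Si_S,\ \tau\in\Si^S\}$.
\item $p$ is injective on the span of each $\tau\in\Si^S$, and $\tau\mapsto p(\tau)$ is a bijection from $\Si^S$ onto a complete fan $\Si/S$.
\item A set $S'\subseteq S$ is splitting for $\Si$ if and only if it is splitting for $\Si_S$. A set $S'\supseteq S$ is splitting for $\Si$ if and only if $S'\setminus S$ is splitting for $\Si/S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $L=L_S$. For $\s\in\Si(n)$ put $\a=\langle\s(1)\cap S\rangle$ and $\tau=\langle\s(1)\setminus S\rangle$. The equality $g_\s(S)=n$ says that $N_\R=L\oplus\Span\tau$. Hence $\a$ spans $L$, the cone $\s$ is the direct product of its faces $\a$ and $\tau$, and $\a=\s\cap L$. So $\Si_S$ is complete in $L$.

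Let $\a'$ be a maximal cone of $\Si_S$ meeting $\a$ in a wall $\omega$. Let $\a''+\tau''$ be the maximal cone of $\Si$ on the other side of the wall $\omega+\tau$. Then $\tau$ is a face of $\tau''$ of the same dimension, so $\tau''=\tau$ and therefore $\a''=\a'$. The maximal cones of a complete fan are connected through walls. So $\a'+\tau\in\Si$ for every maximal $\a'\in\Si_S$, which proves (1).

By (1), $(L+\tau)\cap(L+\tau')=L+(\tau\cap\tau')$ for $\tau,\tau'\in\Si^S$. Thus $p(\tau)\cap p(\tau')=p(\tau\cap\tau')$, which gives (2). For $\s=\a+\tau$ as above, $g_\s(S')=g_\a(S')+n-\rk S$ if $S'\subseteq S$, and $g_\s(S')=g_{p(\tau)}(S'\setminus S)+\rk S$ if $S'\supseteq S$. This gives (3).
\end{proof}

We write $X_S$ and $X/S$ for the varieties of $\Si_S$ and $\Si/S$ with the induced lattices, and $\phi_S:X\to X/S$ for the morphism given by $p$. Its general fibre is $X_S$, and
\[
\rk X_S=|S|-\rk S,\qquad \rk X=\rk X_S+\rk X/S.
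\]
By (1), the primitive collections of $\Si$ are those of $\Si_S$ together with those of $\Si/S$.

We call $\phi_S$ a \emph{toric bundle} if $N=(N\cap L_S)\oplus(N\cap\Span\tau)$ for every maximal $\tau\in\Si^S$. It is then trivial over each affine chart, with transition functions in the torus of $X_S$; compare \cite[Thm.~3.3.19]{CLS}. If moreover $X_S=\P^s$, it is therefore a projective toric bundle.

\begin{proposition}\label{prop:intrinsic}
Up to an isomorphism of the target, the $\phi_S$ are exactly the morphisms from $X$ onto a normal variety with irreducible fibres of constant dimension. In particular, if $n\ge1$, then $X$ is prime if and only if $\emptyset$ and $I$ are its only splitting sets.
\end{proposition}

\begin{proof}
Let $\phi:X\to B$ be a morphism onto a normal variety with connected fibres. By Blanchard's lemma \cite[Prop.~4.2.1]{BSU} the torus action descends to $B$. So $\phi$ is a toric morphism, given by a surjective lattice map $p$. Put $L=\ker p_\R$ and $d=\dim L$.

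Let $\delta$ be a cone of the fan of $B$. Say that $\s\in\Si$ lies over $\delta$ if $p$ maps its relative interior into that of $\delta$. The fibre over a point of $O(\delta)$ has one irreducible stratum, of dimension $d+\dim\delta-\dim\s$, for each such $\s$. All its components have dimension at least $d$. So it is irreducible of dimension $d$ if and only if exactly one cone over $\delta$ has dimension $\dim\delta$ and all the others have larger dimension. This holds for $\phi_S$ by Proposition~\ref{prop:split}.

Conversely, assume that it holds for all $\delta$. Let $\s\in\Si(n)$ lie over $\delta$, which is then maximal, and let $\tau$ be the cone of dimension $\dim\delta$ over $\delta$. For $y$ in the interior of $\delta$, consider a vertex of the subdivision of $p^{-1}(y)$ induced by $\Si$. It lies in the relative interior of a cone over $\delta$ on whose span $p$ is injective, and this cone must be $\tau$. So the vertex is unique, $p(\tau)=\delta$, and $\Span\tau\cap L=0$.

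For $y$ in the image of the interior of $\s$, the polyhedron $\s\cap p^{-1}(y)$ contains no line. Hence it is the sum of its only vertex and its recession cone $\s\cap L$. It follows that $\s=\tau+(\s\cap L)$. So the set $S$ of rays in $L$ spans $L$ and is splitting, and $\phi=\phi_S$.
\end{proof}

Batyrev's criterion \cite[Prop.~4.1]{Bat} holds for every complete fan.

\begin{proposition}\label{prop:batyrev}
A set $P\subseteq I$ is splitting with $\rk X_P=1$ if and only if it is a linearly dependent primitive collection disjoint from all the others. In this case $P$ is a positive circuit.
\end{proposition}

\begin{proof}
If $\rk X_P=1$, then $P$ is a positive circuit and the only primitive collection of $\Si_P$. This gives one implication.

Conversely, the sets $\s(1)$, $\s\in\Si(n)$, are the maximal subsets of $I$ containing no primitive collection. Fix $\s\in\Si(n)$ and put $A=\s(1)\setminus P$. As $P$ is disjoint from the other primitive collections, each set $A\cup(P\setminus\{i\})$, $i\in P$, is the set of rays of a maximal cone. Intersecting these cones one after another gives a strictly decreasing chain of $|P|$ cones ending in $\langle A\rangle$. So $\rk A\le n-|P|+1$. Since $\rk P\le|P|-1$, we get $g_\s(P)=n$ and $\rk P=|P|-1$.
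\end{proof}

\subsection{A Jordan--H\"older theorem}

\begin{theorem}\label{thm:JH}
Let $X$ be a complete toric variety.
\begin{enumerate}
\item Unions and intersections of splitting sets are splitting. Hence there is a partition $\Lambda$ of $I$ into \emph{blocks}, and a partial order on $\Lambda$, such that the splitting sets are the unions of the downward closed families of blocks.
\item Let $\l\in\Lambda$, and let $S$ and $S'=S\sqcup\l$ be splitting. Then $X_{S'}/S$ is prime, and its isogeny class depends only on $\l$. We call these classes the \emph{prime factors} of $X$.
\item Choose any variety $F_\l$ in each of these classes. There is a variety $Y$ isogenous to $X$ such that $Y/S\to Y/S'$ is a toric bundle for all splitting sets $S\subseteq S'$. Its fibre is $F_\l$ when $S'=S\sqcup\l$.
\item $\rk X=\sum_\l\rk F_\l$. The variety $X$ is $\Q$--factorial, respectively projective, if and only if every $F_\l$ is.
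\end{enumerate}
\end{theorem}

\begin{proof}
(1) The rank of a set of vectors is a submodular function, hence so is $g_\s$. For splitting sets $S,S'$ we get
\[
2n\le g_\s(S\cup S')+g_\s(S\cap S')\le g_\s(S)+g_\s(S')=2n .
\]
So $S\cup S'$ and $S\cap S'$ are splitting. The rest is Birkhoff's description of a lattice of sets. Two indices are in the same block if they belong to the same splitting sets, and $\mu\le\l$ if every splitting set containing $\l$ contains $\mu$.

(2) No splitting set lies strictly between $S$ and $S'$. So $X_{S'}/S$ is prime by Propositions~\ref{prop:split}(3) and~\ref{prop:intrinsic}. For $\s\in\Si(n)$ let $\s_\l=\langle\s(1)\cap\l\rangle$, with span $W^\s_\l$. Applying Proposition~\ref{prop:split} along a maximal chain of splitting sets through $S$ gives
\begin{equation}\label{eq:blocks}
N_\R=\bigoplus_{\l\in\Lambda}W_\l^\s,\qquad L_S=\bigoplus_{\l\subseteq S}W_\l^\s
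\end{equation}
for every splitting set $S$. Let $S_\l$ be the union of the blocks $\mu\le\l$, and put $E_\l=L_{S_\l}/L_{S_\l\setminus\l}$. By \eqref{eq:blocks}, $W^\s_\l$ maps isomorphically onto both $E_\l$ and $L_{S'}/L_S$. So the natural map $E_\l\to L_{S'}/L_S$ is a rational isomorphism. It identifies the two fans, because in both spaces the maximal cones are the images of the $\s_\l$.

(3) The choice of $F_\l$ is the choice of a lattice $N_\l$ of rational vectors in $E_\l$. The inverses of the projections $W_\l^\s\to E_\l$ add up to an isomorphism $t_\s:\bigoplus_\l E_\l\to N_\R$. For two maximal cones, the rational map $t_\s^{-1}t_{\s'}-\mathrm{id}$ sends $E_\l$ into $\bigoplus_{\mu<\l}E_\mu$. Let $c$ be a common denominator of all these maps with respect to $\bigoplus N_\l$, and let $h:\Lambda\to\Z$ be strictly increasing. Then every $t_\s^{-1}t_{\s'}$ preserves $\bigoplus c^{h(\l)}N_\l$. So the lattice
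\[
N'=t_\s\Bigl(\bigoplus_\l c^{h(\l)}N_\l\Bigr)
\]
does not depend on $\s$, and $N'=\bigoplus_\l(N'\cap W_\l^\s)$ for every $\s$. By \eqref{eq:blocks}, the variety $Y=X(\Si,N')$ has the required properties.

(4) Ranks add along a chain of splitting sets, and $\s$ is simplicial if and only if all the $\s_\l$ are. It remains to show that $X$ is projective if and only if $X_S$ and $X/S$ are. Both are closed subvarieties of $X$: the first is a fibre, and the second is $V(\a)$ for a maximal $\a\in\Si_S$.

Conversely, let $\psi$ and $\psi'$ be strictly convex support functions on $\Si_S$ and $\Si/S$. Extend $\psi$ to $\Si$ by $\psi(a+t)=\psi(a)$ for $a\in\a\in\Si_S$ and $t\in\tau\in\Si^S$. Across a wall coming from a wall of $\Si_S$, the function $\psi$ is strictly convex and $\psi'\circ p$ is linear. Across every other wall $\psi'\circ p$ is strictly convex. So $\psi+m\,\psi'\circ p$ is strictly convex for $m\gg0$.
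\end{proof}

This proves Theorem~\ref{thm:intro}(A). Indeed, by (3) a maximal chain of splitting sets gives a tower. Conversely, a tower with prime fibres and total space isogenous to $X$ gives a maximal chain, by Propositions~\ref{prop:split}(3) and~\ref{prop:intrinsic}. Its fibres are then the prime factors, by (2).

\subsection{Descent of fibrations}

\begin{theorem}\label{thm:descent}
Let $f:Z\to X$ be a surjective morphism onto a complete toric variety, and let $\pi:Z\to B$ be a morphism. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is $\Q$--factorial, and $\pi$ is quasi-elementary with $\rho(\pi)\le k$;
\item[(b)] $f$ is equidimensional, and $\pi$ is a bundle of rank at most $k$.
\end{enumerate}
Let $S$ be the set of those $i\in I$ for which $f^{-1}(D_i)$ contains a divisor dominating $B$. Then $S$ is splitting, $\rk X_S\le k$, and there is a morphism $g:B\to X/S$ with $g\circ\pi=\phi_S\circ f$. In case {\rm(b)}, $g$ is equidimensional.
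\end{theorem}

\begin{proof}[Proof in case {\rm(a)}]
Let $K\subseteq\Pic(X)_\Q$ consist of the classes $D$ with $f^*D\in\pi^*\Pic(B)_\Q$. It is enough for this that $f^*D$ be torsion on one reduced fibre. If an effective divisor has its class in $K$, then its preimage is a union of fibres, since the fibres are complete and connected. Conversely, if the preimage misses one fibre, the class is in $K$. Two things follow. The components of an effective divisor in $K$ are in $K$. Moreover $i\in S$ if and only if $D_i\notin K$, if and only if $f^{-1}(D_i)$ meets every fibre.

Let $\tau$ be a cone of $\Si^S$ which is maximal under inclusion in $\Si^S$, and put $V=V(\tau)=\bigcap_{i\in\tau(1)}D_i$. Then $f^{-1}(V)$ is a union of fibres. Their images $C_b=f(\pi^{-1}(b))$ are connected and cover $V$.

\smallskip\noindent\emph{Step 1: the invariant prime divisors of $V$ are the $D_j\cap V$ with $j\in S$.}
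They are indexed by the $j\notin\tau(1)$ such that $D_j$ meets $V$. Such a $j$ lies in $S$ by the maximality of $\tau$. Conversely, if $j\in S$ then $D_j$ meets every $C_b$, hence it meets $V$.

\smallskip\noindent\emph{Step 2: any two points of $V$ are joined by a chain of sets $C_b$.}
Apply Theorem~\ref{thm:campana} to this family, and suppose that $\dim R>0$. Take the preimage of a divisor of $R$ and its closure in $V$. We get a nonzero effective divisor $H$ which is disjoint from some equivalence class, hence from some $C_b$. It is linearly equivalent to a nonzero effective invariant divisor. By Step~1,
\[
H\sim_\Q\sum_{j\in S}a_jD_j|_V,\qquad a_j\ge0\text{ not all zero}.
\]
The pull-back of $\sum a_jD_j$ is torsion on the reduced fibre over $b$, so $\sum a_jD_j\in K$. Then $D_j\in K$ for some $j\in S$, a contradiction. So $R$ is a point, and $V^0=V$ by properness.

\smallskip\noindent\emph{Step 3: every $D\in K$ restricts to zero on $V$.}
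Write $f^*D=\pi^*A$. Call a closed set $W\subseteq V$ \emph{null} if $D$ has degree zero on all its curves. Suppose that $W$ is null. Every curve in $\pi(f^{-1}W)$ is the image of a curve in $f^{-1}W$, so $A$ has degree zero on it. Every curve in $W'=f(\pi^{-1}(\pi(f^{-1}W)))$ is the image of a curve in $\pi^{-1}(\pi(f^{-1}W))$, so $W'$ is null too.

Starting from a point and iterating, we get an increasing sequence of closed null sets. By Step~2 their union is $V$. As $\C$ is uncountable, one of them equals $V$. So $D|_V$ is numerically trivial, and therefore zero in $\Pic(V)_\Q$, since $V$ is toric.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $D=\sum a_jD_j\in K$. By Step~3 its support function is linear on the star of $\tau$. By Step~1 this means that there is $m\in M_\Q$ with
\begin{equation}\label{eq:linear}
\langle m,v_j\rangle=a_j\quad\text{for all }j\in\tau(1)\cup S .
\end{equation}
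Taking $D=D_i$ for $i\in\tau(1)$, we see that the rays of $\tau$ are linearly independent modulo $L_S$. For each $\s\in\Si(n)$, the set $\s(1)\setminus S$ is contained in $\tau(1)$ for some $\tau$ as above. So $g_\s(S)\le n$, and $S$ is splitting.

Equation \eqref{eq:linear} also shows that $K$ is spanned by the $D_j$ with $j\notin S$. Hence $\Pic(X)_\Q/K$ has dimension $|S|-\rk S=\rk X_S$. It embeds in $(\Pic Z/\pi^*\Pic B)_\Q$, so $\rk X_S\le k$.

Finally let $b\in B$ be arbitrary. For $i\notin S$, the set $C_b$ is contained in $D_i$ or disjoint from it. By Proposition~\ref{prop:split}, $\phi_S(C_b)$ then lies in a single orbit of $X/S$. Orbits are affine, so $\phi_S(C_b)$ is a point. Since $\pi_*\O_Z=\O_B$, the morphism $\phi_S\circ f$ factors through $\pi$.
\end{proof}

\begin{proof}[Proof in case {\rm(b)}]
Let $\mu:X'=X(\Si')\to X$ be a projective toric morphism, where $\Si'$ is a simplicial refinement of $\Si$ with the same rays. Let $Z'$ be the normalization of the component of $Z\times_XX'$ dominating $Z$, with projections $\nu:Z'\to Z$ and $f':Z'\to X'$. The fibres of $f'$ have dimension at most $\dim Z-n$, and $\mu$ is small. So the projective birational morphism $\nu$ is small. By Lemma~\ref{lm:bundle}, $\pi$ lifts to a quasi-elementary $\pi':Z'\to B'$ with $\rho(\pi')\le k$.

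Since $f$ is equidimensional, the generic point of each divisor of $Z$ maps into the open set over which $\mu$ is an isomorphism. So $(f',\pi')$ defines the same set $S$ as $(f,\pi)$. By case (a), $S$ is splitting for \emph{every} such $\Si'$, and $|S|-\rk S\le k$.

Now fix $\s\in\Si(n)$ and a maximal linearly independent subset $J\subseteq\s(1)\setminus S$. Choose rational heights $h_i$ which vanish on $J$ and are positive and general elsewhere. On each cone $\s'\in\Si$ put
\[
\psi(x)=\min\Bigl\{\sum c_ih_i\ \Big|\ x=\sum_{i\in\s'(1)}c_iv_i,\ c_i\ge0\Bigr\}.
\]
The domains of linearity of $\psi$ form a refinement $\Si'$ with the same rays, projective over $\Si$. It is simplicial, because every linear relation involves an index outside $J$ and so is not satisfied by the $h_i$. The zero set $\langle J\rangle$ of $\psi|_\s$ is a cone of $\Si'$ with no ray in $S$. By Proposition~\ref{prop:split}(2) for $\Si'$, the set $J$ is independent modulo $L_S$. So $g_\s(S)\le n$, and $S$ is splitting for $\Si$.

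The fan $\Si'/S$ refines $\Si/S$, and the fibres of $\pi'$ map onto those of $\pi$. So case (a) shows that $\phi_S\circ f$ contracts the fibres of $\pi$, and $g$ exists. It is equidimensional because $f$, $\phi_S$ and $\pi$ are.
\end{proof}

\begin{corollary}\label{cor:towers}
Let $f:Z_0\to X$ be surjective, and let $\pi_j:Z_{j-1}\to Z_j$, $1\le j\le m$, be a tower with $Z_m$ a point. Assume either that $X$ is $\Q$--factorial and each $\pi_j$ is quasi-elementary with $\rho(\pi_j)\le k_j$, or that $f$ is equidimensional and each $\pi_j$ is a bundle of rank at most $k_j$. Then there are splitting sets $\emptyset=S_0\subseteq\dots\subseteq S_m=I$ with $\rk(X_{S_j}/S_{j-1})\le k_j$. In particular every prime factor of $X$ has rank at most $\max k_j$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:descent} gives $S_1$ and a surjection $Z_1\to X/S_1$ satisfying the same hypothesis. The chain is obtained by induction, using Proposition~\ref{prop:split}(3). For the last assertion, refine it to a maximal chain and use that ranks add.
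\end{proof}

The tower of Theorem~\ref{thm:JH}(3) maps finitely onto $X$ and attains this bound. This proves Theorem~\ref{thm:intro}(B).

\section{Classifying complete toric varieties}\label{sec:class}

\subsection{Quotients of projective bundles}
Let $X$ be $\Q$--factorial and projective. Following \cite{RT}, $\Nef(X)$ is \emph{maximally bordering} if one of its facets lies in the boundary of $\Eff(X)$.

\begin{theorem}\label{thm:bundle}
For a complete toric variety $X$ the following are equivalent:
\begin{enumerate}
\item $\Si$ has a linearly dependent primitive collection $P$ disjoint from all the others;
\item $X$ is isogenous to a projective toric bundle;
\item there is a finite surjective morphism $\P(\mathcal F)\to X$, where $\mathcal F$ is a vector bundle with $\rk\mathcal F\ge2$ on a complete variety.
\end{enumerate}
If $X$ is $\Q$--factorial, they are equivalent to:
\begin{enumerate}
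\item[(4)] there are a quasi-elementary $\pi:Z\to B$ with $\rho(\pi)=1$ and a surjective morphism $Z\to X$ which does not factor through $\pi$.
\end{enumerate}
If $X$ is also projective, they are equivalent to:
\begin{enumerate}
\item[(5)] $\Nef(X)$ is maximally bordering.
\end{enumerate}
In that case the facets of $\Nef(X)$ in the boundary of $\Eff(X)$ are the cones $\phi_P^*\Nef(X/P)$, with $P$ as in {\rm(1)}.
\end{theorem}

\begin{proof}
Assume (1). By Proposition~\ref{prop:batyrev}, $P$ is splitting and $X_P$ has rank one, so $P$ is a block. Choosing $F_P=\P^{|P|-1}$ in Theorem~\ref{thm:JH}(3) gives (2). Clearly (2) implies (3) and (4).

Assume (3), with the base normalized, or (4). Theorem~\ref{thm:descent} gives a splitting set $S$ with $\rk X_S\le1$. It is not empty, because the morphism to $X$ does not factor through the base. So (1) follows from Proposition~\ref{prop:batyrev}.

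Let $X$ be $\Q$--factorial and projective. If (1) holds, then $X/P$ is $\Q$--factorial and projective of rank $r-1$. So $\phi_P^*\Nef(X/P)$ is a cone of dimension $r-1$ consisting of the nef classes pulled back from $X/P$. None of them is big, so this cone is a facet as in (5). Conversely, such a facet defines an extremal contraction $\pi:X\to B$ of fibre type, and (4) holds with the identity map of $X$. The resulting $\phi_P$ factors through $\pi$. Both $\Pic B$ and $\Pic(X/P)$ have rank $r-1$, so the facet is $\phi_P^*\Nef(X/P)$.
\end{proof}

\subsection{Quotients of generalized Bott manifolds}
A nef cone is \emph{recursively maximally bordering} \cite{RT} if it has a facet as in (5) which, as the nef cone of the base, has again such a facet, and so on down to rank one.

\begin{theorem}\label{thm:bott}
For a complete toric variety $X$ of positive dimension the following are equivalent:
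\begin{enumerate}
\item all the prime factors of $X$ have rank one;
\item $X$ is isogenous to a generalized Bott manifold;
\item $X$ is a finite image of an iterated projective bundle over a point;
\item $X$ is $\Q$--factorial and is the image, under some morphism, of a tower of Mori fibre spaces over a point;
\item $X$ is $\Q$--factorial and projective, and $\Nef(X)$ is recursively maximally bordering;
\item the primitive collections are pairwise disjoint, which forces $\Si$ to be simplicial, and there are $w_i>0$ with $\mult(\s)=\prod_{i\notin\s(1)}w_i$ for all $\s\in\Si(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choosing projective spaces as the $F_\l$ in Theorem~\ref{thm:JH}(3) gives (1)$\Rightarrow$(2). Clearly (2) implies (3) and (4), and each of these implies (1) by Corollary~\ref{cor:towers}. The equivalence of (1) and (5) follows by induction from Theorem~\ref{thm:JH}(4) and the last assertion of Theorem~\ref{thm:bundle}.

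Assume (1) and (2). The primitive collections are the blocks, so they are disjoint. Let $w_iv_i$ be the primitive generators in the lattice of the Bott manifold. By smoothness, $\mult(\s)\prod_{i\in\s(1)}w_i$ does not depend on $\s$. So $\mult(\s)$ is a constant times $\prod_{i\notin\s(1)}w_i$. Each $\s$ omits exactly one index of each block, so the constant can be absorbed in the $w_i$ of one block. This gives (6).

Now let the primitive collections $P_1,\dots,P_k$ be disjoint. No ray lies in all maximal cones, so they cover $I$. The sets $\s(1)$, $\s\in\Si(n)$, are the complements of the \emph{transversals} $(j_1,\dots,j_k)\in P_1\times\dots\times P_k$. Removing one ray from $\s(1)$ gives the rays of the intersection of $\s$ with another maximal cone. So $\Si$ is simplicial and $k=r$.

Assume (6) and put $u_i=w_iv_i$. Then $|\det(u_i)_{i\in\s(1)}|$ does not depend on $\s$. Fix a transversal $(i_1,\dots,i_r)$. The linear relations among the $u_j$ have a basis $\sum_jq_{aj}u_j=0$, $1\le a\le r$, with $q_{a,i_b}=\delta_{ab}$. Complementary minors of Gale dual matrices are proportional up to sign. So $\det(q_{a,j_b})_{a,b}=\pm1$ for every transversal.

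Consider two transversals which differ in one entry. Their determinants are the coefficients, at these two entries, of the relation among the rays of the two corresponding adjacent cones. The two rays lie on opposite sides of the common wall, so the coefficients have the same sign. Hence
\begin{equation}\label{eq:det}
\det(q_{a,j_b})_{a,b}=1\quad\text{for every transversal.}
\end{equation}
In particular $q_{aj}=1$ for $j\in P_a$.

For $a\ne b$, draw an arrow $a\to b$ if $q_{aj}\ne0$ for some $j\in P_b$. Suppose that there is a directed cycle, and take a shortest one. There are no other arrows between its vertices. For each of its arrows $a\to b$ choose $j_b\in P_b$ with $q_{a,j_b}\ne0$, and put $j_b=i_b$ for $b$ outside the cycle. The determinant of this transversal is $1\pm\prod_{a\to b}q_{a,j_b}$, the product being over the cycle. This contradicts \eqref{eq:det}.

So we can number the collections in such a way that $a\to b$ implies $b<a$. Then $S_a=P_1\cup\dots\cup P_a$ supports $a$ independent relations, so $\rk S_a\le|S_a|-a$. On the other hand $\s(1)\setminus S_a$ has $n-|S_a|+a$ elements. Thus $S_a$ is splitting and $\rk X_{S_a}=a$, which gives (1).
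\end{proof}

For smooth $X$, the condition on multiplicities in (6) holds with all $w_i=1$, in agreement with \cite[Thm.~4.3, Cor.~4.4]{Bat}.

\subsection{The birational classification}
Call $J\subseteq I$ \emph{separating} if the vectors $v_i$, $i\notin J$, have nonzero images in $N_\R/L_J$ which generate pairwise distinct rays. The empty set is separating. So is every splitting set, by Proposition~\ref{prop:split}(2). Let $e_s(X)$ be the largest size of a separating set which is either linearly independent with at most $s$ elements, or a positive circuit with $s+1$ elements.

Say that $X$ is \emph{$s$--fibred up to flips} if it is a toric flip of a variety isogenous to a projective toric bundle with fibre $\P^s$.

\begin{theorem}\label{thm:bir}
Let $X$ be a complete toric variety and $s\ge1$.
\begin{enumerate}
\item $X$ is $s$--fibred up to flips if and only if it has a separating positive circuit with $s+1$ elements. The base of the bundle can then be taken $\Q$--factorial and projective.
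\item Let $s\le n-2$. The least number of exceptional divisors of a proper birational toric morphism $\widetilde X\to X$, with $\widetilde X$ $s$--fibred up to flips, is $s+1-e_s(X)$. There is always such a morphism which is projective and has $s+1$ exceptional divisors, each mapped to a fixed point.
\item For every $n\ge3$ there is a smooth projective $X$ with $e_s(X)=0$ for all $1\le s\le n-2$. If $s\ge n-1$ and $\rk X\ge3$, no $\widetilde X$ as in {\rm(2)} exists.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The rays of the fibre form a splitting set, hence a separating positive circuit. This property depends only on the set of rays.

Conversely, let $P$ be such a circuit, and let $\bar v_i$, $i\notin P$, be the images of the other generators in $N_\R/L_P$. They generate distinct rays and span this space positively. For a Euclidean norm, the polytope $\{m\mid\langle m,\bar v_i\rangle\le\|\bar v_i\|\ \forall i\}$ has one facet for each $i$. A small general perturbation of the right-hand sides gives a projective simplicial normal fan $\Delta$ with exactly these rays.

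Let $t:N_\R/L_P\to N_\R$ be the section which is linear on the cones of $\Delta$ and sends $\bar v_i$ to $v_i$. The cones $\langle A\rangle+t(\delta)$, with $A\subsetneq P$ and $\delta\in\Delta$, are the images of the cones of a product fan under the piecewise linear homeomorphism $(x,y)\mapsto x+t(y)$. So they form a complete fan with the same rays as $\Si$. For this fan $P$ is splitting, with quotient $\Delta$. Now apply Theorem~\ref{thm:JH}(3) with $F_P=\P^s$.

(2) Let $P$ be a separating positive circuit of $\widetilde X$ with $s+1$ elements, and put $J=P\cap I$. Since $L_J\subseteq L_P$, the set $J$ is separating for $X$. It is either $P$ or linearly independent with at most $s$ elements. So there are at least $|P\setminus J|\ge s+1-e_s(X)$ exceptional divisors.

Conversely, let $J$ be separating and linearly independent, with $|J|\le s$. Extend it by general lattice vectors to a basis of an $s$--dimensional subspace $L$. As $n-s\ge2$, the space $L/L_J$ meets trivially each subspace of $N_\R/L_J$ spanned by the images of at most two of the $v_i$. Adding the negative of the sum of the basis gives a positive circuit $P\supseteq J$ spanning $L$. Star subdivision at its $s+1-|J|$ new rays gives a projective morphism $\widetilde X\to X$, and $P$ is separating for $\widetilde X$. So (1) applies. For $J=\emptyset$, all the new vectors lie in the interiors of maximal cones of $\Si$, so their divisors map to fixed points.

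(3) Let $\Si$ be the barycentric subdivision of the fan of $(\P^1)^n$. It is smooth and projective, and its ray generators are the nonzero vectors of $\{0,\pm1\}^n$. Let $J$ be non-empty with $L_J\ne N_\R$. Pick $j\in J$ and a standard basis vector $e\notin L_J$. For a suitable sign, $v_j\pm e$ lies in $\{0,\pm1\}^n$. Then $\pm e$ and $v_j\pm e$ are distinct ray generators outside $L_J$ with the same image modulo $L_J$. So $J$ is not separating, and $e_s(X)=0$.

Finally, a toric $\P^s$--bundle of dimension $n\le s+1$ has rank at most two, whereas $\rk\widetilde X\ge\rk X$.
\end{proof}

In particular, in every dimension $n\ge3$, two toric blow-ups make any complete toric variety a flip of a quotient of a $\P^1$--bundle, and one is not always enough. The optimality here refers to toric modifications; we make no claim about non-toric ones.

\begin{remark}\label{rem:RT}
Let $X$ be $\Q$--factorial and projective. The poly weighted space used in \cite{RT} is the universal covering of $X$ in codimension one. It is isogenous to $X$, so it is a toric cover of any variety isogenous to $X$. Conversely, the fibre of a weighted projective toric bundle gives a splitting set of rank one. So the second and third assertions of the main theorem of \cite{RT} follow from Theorems~\ref{thm:bundle} and~\ref{thm:bott}. The conditions in the first assertion say that some $\Q$--factorial projective flip of $X$ has a maximally bordering nef cone. By Theorems~\ref{thm:bundle} and~\ref{thm:bir}(1), this is the case $e_s(X)=s+1$ for some $s$, in which no divisor has to be extracted.
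\end{remark}

\subsection{Examples}

\begin{example}
The surface with ray generators $(1,0)$, $(0,1)$, $(-1,-2)$, $(1,1)$ is the counterexample of \cite{RT} to the singular version of Batyrev's theorem. Its two primitive collections are disjoint. Its four multiplicities are $1,1,1,2$, so Theorem~\ref{thm:bott}(6) fails and the surface is prime of rank two. By Theorem~\ref{thm:bott}(4), no $\P^1$--bundle over a smooth projective curve maps onto it.
\end{example}

\begin{example}
Every finite partially ordered set $\Lambda$ occurs in Theorem~\ref{thm:JH}. Take the Bott manifold with primitive collections $\{e_\l,\ -e_\l+\sum_{\mu<\l}e_\mu\}$ in $\Z^\Lambda$. The union of the collections indexed by $A\subseteq\Lambda$ is splitting if and only if it spans a space of dimension $|A|$, that is, if and only if $A$ is downward closed.
\end{example}

\begin{example}
Isogenies cannot be avoided in the uniqueness statement. Let $\mu_2$ act on $\P^1\times\P^2$ by changing the sign of one coordinate in each factor. The quotient fibres over $\P(1,1,2)$ with general fibre $\P^1$, and over $\P^1$ with general fibre $\P^2$.

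Outside the toric category, even the dimensions of the factors are not determined. The variety of complete flags in $\C^4$ is a tower with fibres $\P^1,\P^2,\P^3$, and also a tower with fibres $\P^1,\P^1,\mathrm{Gr}(2,4)$.
\end{example}

\begin{example}
One cannot drop both $\Q$--factoriality and equidimensionality in Theorem~\ref{thm:descent}. The projective cone over $\P^1\times\P^1$ has rank two and is not $\Q$--factorial, so it is prime by Theorem~\ref{thm:JH}(4). Yet it is a birational image of a $\P^2$--bundle over $\P^1$.
\end{example}

\end{document}
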